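\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathrm{E}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Implicit Planar Nearest Neighbour Searching in Optimal Expected Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study how to arrange $N$ points of the plane in an array, storing nothing else, so that
the point nearest to a query can be found quickly. Using a \emph{succinct index} whose geometry
is rebuilt from the points at query time, we give a randomized arrangement in which every query
takes $O(\lg N)$ expected time, which is optimal, and $O(\lg^{1+\eps} N)$ time in the worst case,
for any fixed $\eps>0$. We also give a deterministic arrangement with worst-case query time
$(\lg N)^{1+o(1)}$. The best previous bound, due to Chan and Chen in 2008, was $O(\lg^{1.71} N)$.
\end{abstract}

\section{Introduction}

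Nearest neighbour searching in the plane, or the post-office problem, is among the oldest
data structuring problems of computational geometry. We are to preprocess $N$ points so that,
given a query point $q$, we can report the input point closest to $q$. Point location in the
Voronoi diagram solves this in $O(\lg N)$ time\footnote{We write $\lg$ for the logarithm to
base 2.} with $O(N)$ words of space \cite{Kirk}.

Our concern is the space used beyond the points themselves. On a line none is needed, since a
sorted array supports binary search. A structure of this kind, which is merely a permutation of
the input, is called \emph{implicit} or \emph{in-place}. We ask whether the plane also admits
an implicit structure with logarithmic query time.

The model is as follows. The $N$ distinct input items occupy an array of $N$ cells, in an order
chosen during preprocessing. The query algorithm knows $N$, cannot modify the array, and has
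$O(1)$ word-RAM registers of $O(\lg N)$ bits. Coordinates are arbitrary reals, and are examined
only by testing, in unit time, the sign of a constant-degree polynomial in $q$ and $O(1)$ array
entries. Preprocessing may use additional space; ours takes (expected) polynomial time.
We solve the more general \emph{lowest plane} problem: given $N$ non-vertical planes in
$\mathbb{R}^3$, viewed as functions of $(x,y)$, find one that is lowest at $q$. Replacing a point
$(a,b)$ by the plane $a^2+b^2-2ax-2by$ gives nearest neighbour queries, and negating these planes
gives farthest neighbour queries.

Earlier bounds are listed in Table~\ref{tab:prev}. Br\"onnimann, Chan and Chen \cite{BCC} gave an
implicit structure with query time $O(\lg^2 N)$. Chan and Chen \cite{CC08} reduced this to
$O((\lg N)^{\log_{3/2}2}\lg\lg N)=O(\lg^{1.71}N)$ by a recursion on planar separators.
Bose et al.\ \cite{Bose} pointed to the remaining gap as a limitation of the implicit approach,
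and obtained $O(\lg N)$-time point location by allowing $o(N)$ extra bits that can be read a
word at a time. Voronoi diagrams can be \emph{computed} in place in optimal expected time
\cite{CC09}, but we know of no later improvement for the query problem.

We achieve $O(\lg N)$ expected time. The expectation is over the random choices made in
preprocessing, and the bound holds for every input and every query. It is optimal: for any
arrangement, a ternary decision tree that tells apart $N$ queries with distinct answers has
average depth $\Omega(\lg N)$ on them. Our worst-case bounds also improve on \cite{CC08},
although they do not reach $O(\lg N)$.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|c|c|}\hline
Reference & Extra words & Query time\\ \hline\hline
Kirkpatrick \cite{Kirk} & $O(N)$ & $O(\lg N)$\\ \hline
Br\"onnimann et al.\ \cite{BCC} & none & $O(\lg^2 N)$\\ \hline
Chan and Chen \cite{CC08} & none & $O(\lg^{1.71} N)$\\ \hline
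\textbf{Theorem~\ref{thm:main}} & none & $O(\lg N)$ expected, $O(\lg^{1+\eps}N)$ worst case\\ \hline
\textbf{Theorem~\ref{thm:det}} & none & $2^{O(\sqrt{\lg\lg N})}\lg N$, deterministic\\ \hline
\end{tabular}
\medskip
\caption{Exact nearest neighbour searching in the plane.}\label{tab:prev}
\end{table}

Our starting point is the approach of Farzan, Munro and Raman to range maxima \cite{FMR}. Their
succinct index for a point location problem holds no coordinates. It fetches a few points,
recomputes the part of the subdivision that the query needs, and uses binary search to keep the
costly accesses to other points few. In an implicit structure the index must be written into the
permutation and read one bit at a time, so the costly access is following a pointer, and we can
afford only $O(1)$ pointers of full length. Recomputation helps if the points that it needs sit
at predictable addresses. The difficulty is that a point has a single address but may be
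needed in many places.

We overcome this by spending randomly chosen points on two tools, in which each point is used in one
place only. The first checks a proposed answer. The second narrows the search to two disjoint
sub-problems, of sizes $n^{1-\delta}$ and $n^{8\delta}$, in a problem of size $n$. The exponents
add up to more than 1, so solving both sub-problems is too slow. We therefore take them in a
biased random order and check the answer after the first. The \emph{expected} sum of the
exponents is then less than 1.

Several ingredients come from elsewhere. Encoding bits by the order of pairs is due to Munro
\cite{Munro}, the intermediate ``permutation plus bits'' model and the separator recursion to
\cite{CC08}, and the two-level partition in Section~\ref{sec:hide} follows \cite{Bose}. Setting
records aside to guide one search order appears in the multikey tables of Fiat et al.\
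\cite{Fiat}. Our second tool modifies Clarkson's sampling tree \cite{Cl88}, using the pruning
of overused planes from \cite{Chan10} and a separator of the resulting subdivision as in \cite{AC}.
Saving recursive calls by a random evaluation order is familiar from \cite{Snir,Chan99}.

Section~\ref{sec:prelim} collects definitions and known results. Section~\ref{sec:main} proves the
main theorem, and Section~\ref{sec:det} gives the deterministic structure.

\section{Preliminaries}\label{sec:prelim}

We use two published results, and the fact that a planar graph can be oriented with out-degree
at most 5.

\begin{lemma}[\cite{LT,Fred}]\label{lem:sep}
For any $r\ge1$, one can remove $O(n/\sqrt r)$ vertices from an $n$-vertex planar graph so that
each remaining component has at most $r$ vertices.
\end{lemma}

\begin{lemma}[\cite{Cl87,HW}]\label{lem:net}
There is a constant $c_1$ such that, for any set $A$ of planes and $2\le t\le|A|$, a uniformly
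random $t$-subset $R$ of $A$ is \emph{good} with probability at least $1/2$. Here good means that
a point with no plane of $R$ strictly below it has at most $c_1|A|(\lg t)/t$ planes of $A$
strictly below it.
\end{lemma}

\subsubsection*{Cells.}
Let $\Omega$ be a very large axis-parallel square containing the query. Let $B$ be a box over
$\Omega$, so tall that all input planes pass strictly between its floor and its lid. For a set
$P$ of planes, $K(P)$ is the polytope of points of $B$ that lie on or below all planes of $P$.
We call $P$ \emph{exposed} if each of its planes supports a facet of $K(P)$, and we identify a
plane with its facet. Subsets of exposed sets are exposed. The \emph{cell} of $p\in P$ is the
projection of its facet onto $\Omega$. Two planes are \emph{neighbours} in $P$ if their cells share
an edge, and this relation is a planar graph. The cell of $p$ is the part of $\Omega$ where $p$ is
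no higher than its neighbours. Hence:
\begin{description}
\item[(F1)] If $p$ is not lowest at a point of $\Omega$, some neighbour of $p$ is strictly lower there.
\item[(F2)] Deleting planes that are not neighbours of $p$ does not change its cell.
\end{description}

We assume general position: the polynomials that we test vanish only if they vanish identically.
In particular, $q$ avoids the lines and $x$-coordinates that we derive from the input. This is
enforced by symbolic perturbation \cite{EM}, assigning infinitesimals to the planes in
lexicographic order of their coefficients, and to $q$ last. The outcome of a test then depends only
on $q$ and the $O(1)$ planes involved, not on their positions. The dimensions of $B$ are also
symbolic. A correct answer for the perturbed input is correct for the original one.

\subsubsection*{Probes.}
Let $\Pi$ be the plane $x=x(q)$. A \emph{probe} is an oriented line in $\Pi$. It is either the
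upward line through $q$ (the \emph{query probe}), or the intersection of $\Pi$ with an input plane or
with the plane of a face of $B$. We apply a probe $\ell$ to $P$ only when $\ell$ meets $K(P)$.
Its \emph{exit} is its last point in $K(P)$. Its \emph{blocker} is the unique facet that contains
the exit and whose plane does not contain $\ell$. Exactly two edges of the blocker cross $\Pi$,
and the exit lies between the two crossing points. The \emph{answer} to $\ell$ on $P$ consists of the
blocker and the two facets across these edges. For $P\ne\emptyset$, the blocker of the query probe
is the lowest plane at $q$.

\subsubsection*{Indices.}
An \emph{index} for an exposed set of $n$ planes is an ordering of them in $n$ consecutive
cells, together with a bit-string \emph{each bit of which takes unit time to read}. Planes are
named by their positions among these cells, and the faces of $B$ have special names. A
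\emph{record} is a field of $O(\lg n)$ bits, so reading one takes $O(\lg n)$ time.

\section{The data structure}\label{sec:main}

Our main result is the following.

\begin{theorem}\label{thm:main}
Fix $\eps>0$. There is a randomized algorithm that arranges any $N$ planes in an array so that,
with no other stored information, each lowest plane query takes $O(\lg N)$ expected time and
$O(\lg^{1+\eps}N)$ worst-case time. The answer is always correct. The same holds for nearest
neighbour queries on $N$ points in the plane.
\end{theorem}

We first show how to pass the answer to a probe from a subset to a larger set
(Sec.~\ref{sec:split}). This reduces the theorem to constructing an index of $O(n\lg^2 n)$ bits
(Sec.~\ref{sec:hide}). We then describe the tools for checking a candidate (Sec.~\ref{sec:inspect})
and for choosing the sub-problems (Sec.~\ref{sec:guide}), and combine them recursively
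(Sec.~\ref{sec:rec}).

\subsection{Splitting a set of planes}\label{sec:split}

\begin{lemma}\label{lem:refine}
Let $S\subseteq Q$ be exposed. For each vertex $v$ of $K(S)$, let $C(v)\subseteq Q$ contain all
planes of $Q$ strictly below $v$. Suppose that a probe $\ell$ meets $K(Q)$ and that we know its
answer on $S$, with blocker $f$. By reading $O(1)$ records from a table of $O(|S|+1)$ records, we
can identify four of the sets $C(v)$ such that:
\begin{enumerate}
\item[(i)] The blocker of $\ell$ on $Q$ is the facet that $\ell$ crosses first among $f$ and its
blockers on the four sets. It is either $f$ or a plane of $Q\setminus S$.
\item[(ii)] If it is $f$, eight further probes on these sets complete the answer on $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Orient the facet adjacency graph of $K(S)$ with out-degree at most 5. For each outgoing edge of a
facet, store the other facet and the identifiers of $C(v)$ for the two endpoints $v$ of their common
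edge. From the answer on $S$ we thus obtain $C(v_1),\dots,C(v_4)$, where $v_1,\dots,v_4$ are the
endpoints of the two edges of $f$ that cross $\Pi$.

The exit $z$ from $K(S)$ is in the convex hull of the $v_i$. If $z\in K(Q)$, the blocker is still
$f$. Otherwise $\ell$ leaves $K(Q)$ before $z$, through a plane $h\in Q\setminus S$ that is
strictly below $z$. Then $h$ is strictly below some $v_i$, so $h\in C(v_i)$. Since
$K(Q)\subseteq K(C(v_i))$, it is the blocker on $C(v_i)$. None of the five candidates is crossed
before the exit from $K(Q)$, and (i) follows.

For (ii), consider the two orientations of the line in which the plane of $f$ meets $\Pi$. These
probes meet $K(Q)$, and their blockers on $Q$ are the two facets that we need. Their blockers on $S$
are known, and their exits from $K(S)$ are again in the convex hull of the $v_i$. So the argument
for (i) applies to each of them, with the same four sets.\qed
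\end{proof}

A \emph{split} of an exposed set $Q$ is a partition of $Q$ into a \emph{separator} $S$ and some
\emph{groups}, such that:
\begin{description}
\item[(S1)] planes in different groups are not neighbours in $Q$;
\item[(S2)] a plane in a group has at most three of its neighbours in $S$.
\end{description}

\begin{lemma}\label{lem:split}
\begin{enumerate}
\item[(a)] A partition that satisfies (S1) becomes a split after at most $3|S|$ planes are moved into $S$.
\item[(b)] For any $r\ge1$, $Q$ has a split with $|S|=O(|Q|/\sqrt r)$ and $O(1+|Q|/r)$ groups of
at most $r$ planes each. If $|Q|\le r$ we may take $S=\emptyset$.
\item[(c)] For a split, each set $C(v)$ of Lemma~\ref{lem:refine} can be taken to be one group or empty.
\item[(d)] For a split, the answer to a probe on $S$ yields its answer on $Q$ after at most 12
probes on groups and reading $O(1)$ out of $O(|Q|)$ stored records.
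\end{enumerate}
\end{lemma}

\begin{proof}
(a) While some plane outside $S$ has at least four neighbours in $S$, move it to $S$. If $S$ starts with
$s$ planes, then after $j$ moves it spans at least $4j$ edges of a planar graph. So $4j\le3(s+j)$,
that is, $j\le3s$.

(b) Apply Lemma~\ref{lem:sep} and then (a). Merge two groups of size at most $r/2$ for as long as
this is possible.

(c) Let $a,a'\in Q$ be strictly below $v$. Move $v$ slightly within $K(S)$ to a point $z$ that is
still strictly above both, and at whose projection $Q$ has a unique lowest plane. By (F1), each of
$a,a'$ is joined to that plane by a path of neighbours that are all strictly below $z$. Such paths
avoid $S$, so $a$ and $a'$ are in the same group by (S1).

(d) Find the blocker with four probes. If it has not changed, use Lemma~\ref{lem:refine}(ii).
Otherwise it is a plane $h$ in some group $G$. We store with $h$ its group and its neighbours in $S$.
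The facet of $h$ in $K(Q)$ is determined by $G$, $B$ and these at most three planes. Two probes on $G$
along $h\cap\Pi$, and $O(1)$ comparisons, complete the answer.\qed
\end{proof}

There is a constant $r_0\ge8$ such that (b) gives $|S|\le|Q|/r^{1/3}$ whenever $r\ge r_0$.
Splitting $Q$, then its separator, and so on until the separator is empty, produces what we call
the \emph{$r$-hierarchy} of $Q$. A probe is answered by starting from $K(\emptyset)=B$ and
applying (d) once per level. For $r=r_0$ the groups can be handled by brute force, and a table
can give the position of each plane. We get a variant of the Dobkin--Kirkpatrick hierarchy \cite{DK}:

\begin{corollary}\label{cor:ptr}
For an exposed set of $j$ planes, placed anywhere among $n$ consecutive cells, there is a table of
$O(j+1)$ records with which probes are answered in $O(\lg(j+2)\lg n)$ time.
\end{corollary}

\subsection{Storing an index in the permutation}\label{sec:hide}

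\begin{lemma}\label{lem:hide}
Suppose that every exposed set of $n$ planes has an index of $O(n\lg^2n)$ bits that answers the
query probe in time $T(n)$, where $T$ is non-decreasing, using $O(1)$ registers. Then there is an
implicit structure for lowest plane queries with time $O(T(N)+\lg N)$. Expected and worst-case
bounds carry over simultaneously.
\end{lemma}

\begin{proof}
We may assume that $N$ is large. Set aside the planes that support no facet. Split the others by
Lemma~\ref{lem:split}(b) with $r=\lg^6N$, obtaining a separator $S_0$. Split each group $G$, as a set in
its own right, with $r=\lg N$, obtaining a separator $S_G$ and \emph{subgroups}. The \emph{front} of
the array holds the subgroups, one after another and group by group, followed by the planes set
aside. The sets $S_G$ and $S_0$ come next. The front has $N-O(N/\sqrt{\lg N})$ cells. We record:
\begin{itemize}
\item The assumed index for $S_0$, and the table of Lemma~\ref{lem:refine} leading from $S_0$ to the
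groups. As $|S_0|=O(N/\lg^3N)$, these take $O(N/\lg N)$ bits.
\item A header of $O(\lg N)$ bits, and as many bits per group to locate its planes and tables.
\item For each $G$, the table of Corollary~\ref{cor:ptr} for $S_G$, and the table of
Lemma~\ref{lem:refine} leading from $S_G$ to the intervals occupied by its subgroups. With
relative positions a record has $O(\lg\lg N)$ bits, so the total is $O(N\lg\lg N/\sqrt{\lg N})$ bits.
\end{itemize}
This is $o(N)$ bits in all. Divide the front into pairs of adjacent cells, and order the $i$-th pair
lexicographically or in reverse according to the $i$-th bit. A bit can now be read in $O(1)$ time.
No record names an individual plane of the front, and each such plane has moved by at most one cell.

A query first answers the query probe on $S_0$, which gives at most four groups. For each such $G$
it answers the query probe on $S_G$ in $O((\lg\lg N)^2)$ time, which gives at most four subgroups. It
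scans these, with one extra cell on either side, in $O(\lg N)$ time. By Lemma~\ref{lem:refine}(i),
the lowest plane encountered is correct.\qed
\end{proof}

\subsection{Checking a candidate}\label{sec:inspect}

To \emph{inspect} a plane $p\in P$ is to return a neighbour that is lower at $q$, or else to
confirm that $p$ is lowest. If the facet of $p$ meets $\Pi$, an inspection also returns the facets
across its two edges that cross $\Pi$. A binary search on the neighbours would do this, but it may
read $\Theta(\lg n)$ records.

\begin{lemma}\label{lem:inspect}
Let $P$ be an exposed set of $n$ planes. There is a random ordered set $X\subseteq P$, containing each
plane independently with probability at most $1/2$, for which the following holds. If $X$ is stored
consecutively, then with a table of $O(n)$ records we can inspect any $p\in P$ by reading $w(p,q)\ge1$
records, in $O(w(p,q)\lg n)$ time. Moreover:
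\begin{enumerate}
\item[(a)] $w(p,q)$ does not depend on how $P\setminus X$ is arranged;
\item[(b)] $\E[w(p,q)^2]=O(1)$ for every fixed $p$ and $q$;
\item[(c)] with probability $1-o(1)$, $w(p,q)=O(\lg\lg n)$ for all $p$ and $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The boundary of the cell of $p$ has an upper and a lower \emph{chain} with respect to $y$; we ignore edges
on the left and right sides of $\Omega$. Let $g_1,\dots,g_s$ be the lines supporting the upper chain
from left to right, as functions of $x$. Consecutive lines meet at abscissae $x_1<\dots<x_{s-1}$, and
$g_i(x)>g_{i+1}(x)$ exactly when $x>x_i$. Thus the sequence $g_i(x(q))$ first decreases and then
increases, and so does each of its subsequences. Call the edge attaining the minimum \emph{critical},
and define the critical edge of the lower chain symmetrically.

The point $q$ is in the cell exactly when it is on the inner side of the lines of both critical edges.
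If it is on the outer side of one, the neighbour across that edge is lower at $q$. If the facet meets
$\Pi$, the critical edges are the ones that cross $\Pi$. So it suffices to find the critical edges.

Orient the neighbour graph with out-degree at most 5. Independently, each plane $a$ chooses at most one
of its out-neighbours, each with probability $1/10$. If it chooses $p$, then $a$ joins $X$ and
\emph{marks} their common edge in the chain of $p$. Order $X$ chain by chain, and from left to right
within a chain. The table lists the edges of each chain in order, with the facets across them. It also gives
the interval of $X$ that belongs to each chain, and the edge marked by each plane of $X$.

To search a chain, read its interval of $X$. The line of a marked edge is recomputed from $p$ and the
plane that marked it. Hence a binary search in this interval finds the best marked edge in $O(\lg n)$
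time without reading any record. From that edge, or from the first edge if none is marked, find the
critical edge by a doubling search in the table. Let $u$ be the length of the maximal run of unmarked
edges containing the critical edge, with $u=0$ if that edge is marked. By unimodality we start within
$u$ edges of it, and so we read $O(\lg(u+2))$ records. This number satisfies (a).

In any chain, at most five edges lead to out-neighbours of $p$, and at most one is on the boundary of
$\Omega$. The others are marked independently with probability $1/10$. So $j$ given edges of a chain are
all unmarked with probability at most $0.9^{j-6}$. For fixed $p$ and $q$ the critical edge is fixed,
whence $\Pr[u\ge2j]\le2\cdot0.9^{j-6}$, which proves (b). A union bound over the $O(n)$ possible first
edges of a run shows that all runs have length $O(\lg n)$ with probability $1-o(1)$, which proves (c).\qed
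\end{proof}

\subsection{Choosing a group}\label{sec:guide}

Lemma~\ref{lem:split} finds the relevant groups only after the separator has been searched. We now
construct a split in which the group can be found first.

\begin{lemma}\label{lem:guide}
Fix $0<\delta\le1/256$. Let $n$ be sufficiently large and let $Y$ be exposed, with $n/4\le|Y|\le n$.
There is a randomized construction of an ordered set $U\subseteq Y$, a split of $Q=Y\setminus U$ with
separator $S$, and a table of $O(n)$ bits, such that:
\begin{enumerate}
\item[(a)] $\Pr[J\subseteq U]\le3^{-|J|}$ for each fixed $J\subseteq Y$;
\item[(b)] $|U|=o(n)$, every group has at most $n^{8\delta}$ planes, and $\E|S|=o(n^{1-\delta})$;
\item[(c)] if $U$ is stored consecutively, then given $q$ we can find in $O(\lg n)$ time a set $G$,
which is a group or is empty, such that the lowest plane of $Q$ at $q$ is in $S\cup G$.
\end{enumerate}
\end{lemma}

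\begin{proof}
Cells and neighbours are those of $Y$ unless we say otherwise. Given $t$ planes and a trapezoid
$\Delta$, subdivide $\Delta$ according to which of the $t$ planes is lowest. Cut each piece into trapezoids by
segments through its vertices, parallel to the $y$-axis. This gives at most $\kappa=O(t)$ trapezoids, which we
number by a fixed rule. Put $\rho=t/(4c_1\lg t)$, and fix a constant $t$ so large that $\rho\ge2$ and
$\kappa\le\rho^{1+\delta}$. Let $b=n^{4\delta}$ and $D=\lceil n^{2\delta}\rceil$.

\paragraph{The tree.}
We grow a tree of trapezoids $\Delta_v$ in breadth-first order, with $\Omega$ at the root. At first all
planes of $Y$ are \emph{live}. On reaching a node $v$, let $A_v$ be the set of currently live planes whose
cells meet the interior of $\Delta_v$. If $|A_v|\le b$, then $v$ is a leaf. Otherwise every plane of
$A_v$ is said to be \emph{offered} at $v$, and we do the following:
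\begin{enumerate}
\item Choose $R_v$ uniformly among the good $t$-subsets of $A_v$ (Lemma~\ref{lem:net}). Its planes
are \emph{drawn}, and cease to be live.
\item Decompose $\Delta_v$ using $R_v$, and make the trapezoids the children of $v$.
\item \emph{Retire} each live plane that has now been offered $D$ times. It too ceases to be live.
\end{enumerate}

Let $v'$ be a child of $v$, and let $h$ be the lowest plane of $R_v$ over $\Delta_{v'}$. A plane of
$A_{v'}$ belongs to $A_v\setminus R_v$. It is strictly below $h$ somewhere in $\Delta_{v'}$, and hence at
one of its at most four corners. As $R_v$ is good, $|A_{v'}|\le|A_v|/\rho$. Thus internal nodes have depth at
most $d=\lfloor\log_\rho(n/b)\rfloor$. The complete $\kappa$-ary tree of depth $d+1$ has
\[
\nu=O\big((n/b)^{1+\delta}\big)=o(n^{1-3\delta})
\]
nodes. The total number of offers is at most
\[
\sum_{j=0}^{d}\kappa^j\,n/\rho^j\;\le\;n\sum_{j=0}^d\rho^{\delta j}\;=\;O\big(n(n/b)^\delta\big)\;=\;o(n^{1+\delta}),
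\]
so $o(n^{1-\delta})$ planes are retired.

\paragraph{The set $U$.}
Number the nodes as in a $\kappa$-ary heap, and let $U$ have $t$ consecutive cells for each of the $\nu$
numbers. The cells of an internal node $v$ hold $R_v$; this is possible because these sets are disjoint.
Fill the other cells with a uniformly random set of undrawn planes. Thus $|U|=t\nu=o(n)$.

Fix $J_1\subseteq Y$, and for each $a\in J_1$ fix a number $i_a\in\{1,\dots,D\}$. Suppose that $i\ge1$ planes
$a\in J_1$ receive their $i_a$-th offer at some node. Whatever has happened earlier, all $i$ are drawn
there with probability at most $2(t/b)^i\le(2t/b)^i$, since at least half of the $t$-subsets are good.
Multiplying along the construction, the probability that every $a\in J_1$ is drawn at its $i_a$-th
offer is at most $(2t/b)^{|J_1|}$. Summing over the numbers $i_a$, all of $J_1$ is drawn with probability
at most $\alpha^{|J_1|}$, where $\alpha=2tD/b=O(n^{-2\delta})$. Given the tree, a set $J_2$ consists of
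fillers with probability at most $\beta^{|J_2|}$, where $\beta=O(\nu/n)=O(n^{-3\delta})$. Summing over
the partitions of $J$ into $J_1$ and $J_2$ gives
\begin{equation}\label{eq:U}
\Pr[J\subseteq U]\le(\alpha+\beta)^{|J|},
\end{equation}
which implies (a).

\paragraph{The split.}
The leaves tile $\Omega$. Joining two leaves when they share a boundary segment of positive length gives a
planar graph on at most $\nu$ vertices. The leaves that meet a connected open subset of $\Omega$ induce a
connected subgraph, because a path within that subset can avoid all corners. Apply Lemma~\ref{lem:sep} with
$r=n^{4\delta}$; it removes $o(n^{1-5\delta})$ leaves. Put into $S$ every plane of $Q$ that
\begin{itemize}
\item was retired, or
\item belongs to $A_v$ for a removed leaf $v$, or
\item has a neighbour in $U$.
\end{itemize}
There are $o(n^{1-\delta})$ planes of the first two kinds. The degrees in the neighbour graph sum to at
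most $6n$, so by (\ref{eq:U}) the expected number of the third kind is at most
$6n(\alpha+\beta)=O(n^{1-2\delta})$.

Any other plane $a\in Q$ was live throughout. It therefore belongs to $A_v$ for each leaf $v$ whose interior
meets its cell. None of these leaves was removed, so they all lie in one component, to which we assign $a$.
The planes assigned to a component form a group, of size at most $rb=n^{8\delta}$.

By (F2), a plane in a group has the same cell in $Q$ as in $Y$. If two such planes are neighbours in $Q$,
the union of their cells has connected interior and meets the interior of no removed leaf. They are thus
assigned to the same component, which is (S1). Lemma~\ref{lem:split}(a) now gives a split, while at most
quadrupling $|S|$. This proves (b).

\paragraph{The search.}
For each node number the table has a bit that says whether the node is a leaf. For each leaf it gives the group
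of its component, if there is one. This takes $O(\nu\lg n)=O(n)$ bits. A query walks down from the root. At $v$ it
computes the address of $R_v$, rebuilds the decomposition of $\Delta_v$, and moves to the child containing $q$.

The top and bottom of any trapezoid lie on sides of $\Omega$ or on lines where two planes are equal. Its left and
right sides are at the $x$-coordinates of intersections of two such lines. So at any depth the current
trapezoid is described by $O(1)$ positions, all tests have constant degree, and a step takes $O(1)$ time.
After $O(\lg n)$ steps we read $G$ at the leaf. If the lowest plane of $Q$ at $q$ is in a group, then its cell in
$Y$ contains $q$ and meets the interior of this leaf, so that group is $G$. This proves (c).\qed
\end{proof}

\subsection{The recursive index}\label{sec:rec}

We now prove the following lemma, postponing the question of working space to Sec.~\ref{sec:together}.

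\begin{lemma}\label{lem:index}
Fix $\eta>0$. Every exposed set $P$ of $n$ planes has a randomized index of $O(n\lg^2n)$ bits with two
query algorithms. The first answers the query probe in $O(\lg n)$ expected time, for each fixed $q$. The second
answers any probe in $O(\lg^{1+\eta}n)$ worst-case time.
\end{lemma}

Choose $\delta\le1/256$ so small that $12(8\delta)^{1+\eta}\le\delta/2$, and write $L=\lg n$. Sets of at most
$n_0$ planes are handled by brute force, where $n_0$ is a sufficiently large constant with $8\delta\lg n_0\ge1$.

\subsubsection*{Preprocessing.}
Choose $X$ by Lemma~\ref{lem:inspect} and let $Y=P\setminus X$. If $|Y|\ge n/4$, apply Lemma~\ref{lem:guide}
to obtain $U$, $Q$, $S$ and the groups. For each vertex $v$ of $K(Q)$, let $C(v)$ be the set of planes of $P$
strictly below $v$. We \emph{accept} these choices if
\begin{enumerate}
\item $|Y|\ge n/4$ and $|S|\le n^{1-\delta}$,
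\item the bound of Lemma~\ref{lem:inspect}(c) holds, and
\item $|C(v)|\le7\lg n$ for all $v$;
\end{enumerate}
otherwise we start again. Condition 1 holds with probability $1-o(1)$ by Chebyshev's and Markov's
inequalities, and so does condition 2 by Lemma~\ref{lem:inspect}. For fixed $J\subseteq P$,
Lemma~\ref{lem:guide}(a) gives
\[
\Pr\big[\,|Y|\ge n/4\mbox{ and }J\cap Q=\emptyset\,\big]\;\le\;\E\big[3^{-|J\cap Y|}\big]\;\le\;(2/3)^{|J|}.
\]
Only $O(n^3)$ subsets of $P$ occur as the set of planes strictly below a point, and each $C(v)$ is such a
subset that is disjoint from $Q$. Since $(2/3)^{7\lg n}<n^{-4}$, condition 3 also holds with probability $1-o(1)$.
We therefore accept with probability at least $1/2$, and the accepted choices satisfy
\begin{equation}\label{eq:acc}
\Pr[J\cap Q=\emptyset]\le2\,(2/3)^{|J|}\qquad\mbox{and}\qquad\E[w(p,q)^2]=O(1)
\end{equation}
for all fixed $J$, $p$ and $q$.

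Store $X$, $U$, $S$ and the groups one after another. Build indices for $S$ and for each group recursively, with
fresh randomness. All positions are now fixed, and we write down:
\begin{itemize}
\item the tables of Lemmas~\ref{lem:inspect} and \ref{lem:guide}, and that of Lemma~\ref{lem:split}(d) for the
split of $Q$;
\item the table of Lemma~\ref{lem:refine} for the pair $Q\subseteq P$, and that of Corollary~\ref{cor:ptr} for
each $C(v)$;
\item the recursive indices, and a directory of sizes and offsets;
\item one independent \emph{order bit}, which says ``group first'' with probability $1/16$ and ``separator
first'' otherwise.
\end{itemize}
Apart from the recursive indices this is $O(\lg^2n)$ bits per plane. The sub-problems are disjoint, and the
logarithm of the size shrinks by a factor $1-\delta$ or better at each level. So the whole index has
$O(n\lg^2n)$ bits, and offsets fit in records.

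\subsubsection*{The first query algorithm.}
A \emph{descent} from a plane inspects it, moves to the lower neighbour that is returned, and repeats until the
lowest plane of $P$ is confirmed. Its last inspection supplies the full answer to the query probe. The algorithm
is as follows, where empty sets are skipped.
\begin{enumerate}
\item[(a)] Find $G$ by Lemma~\ref{lem:guide}(c). Order the sets $S$ and $G$ according to the order bit.
\item[(b)] Recursively find the lowest plane at $q$ in the first set.
\item[(c)] Descend from this plane. If the descent finishes after reading at most $c$ records, where $c$ is a
constant fixed below, return its answer. Otherwise abandon it.
\item[(d)] Recursively find the lowest plane at $q$ in the second set.
\item[(e)] Descend, without any limit, from the lower of the planes found in (b) and (d).
\end{enumerate}
Only confirmed answers are returned, so the algorithm is always correct.

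Fix $q$, and let $h_1,h_2,\dots$ be the planes of $P$ in increasing order of height at $q$. Let $h_I$ be the
lowest plane of $Q$. It belongs to $S\cup G$, so step (e) starts from $h_I$. Let $Z$ be the number of records read
by the complete descent from $h_I$. Heights decrease strictly during a descent, so $Z\le\sum_{i\le I}w(h_i,q)$.
The event $I\ge i$ means that $h_1,\dots,h_{i-1}\notin Q$. By (\ref{eq:acc}) and the Cauchy--Schwarz inequality,
\[
\E[Z]\;\le\;\sum_{i\ge1}\sqrt{\Pr[I\ge i]\;\E[w(h_i,q)^2]}\;=\;O\Big(\sum_{i\ge1}(2/3)^{(i-1)/2}\Big)\;=\;O(1).
\]
Choose $c$ so that $\Pr[Z>c]\le1/32$, by Markov's inequality. Steps (a), (c) and (e) then take expected time at
most $c_2L$, for a constant $c_2$.

It remains to count the recursive calls. Give the call on $S$ weight $1-\delta$ and the call on $G$ weight
$8\delta$, and let $\sigma$ be the total weight of the calls made. Recursive calls always return the correct
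plane. So, by Lemma~\ref{lem:inspect}(a), neither $Z$ nor $\sigma$ depends on the random choices inside the
sub-problems. Condition on all choices at the present level except the order bit. If $Z\le c$ and the first set
contains $h_I$, the algorithm stops in step (c). The conditional expectation of $\sigma$ is therefore at most
\[
\begin{array}{ll}
(1-\delta)+\frac1{16}\cdot8\delta\;=\;1-\delta/2 &\quad\mbox{if $Z\le c$ and $h_I\in S$,}\\[3pt]
8\delta+\frac{15}{16}\;\le\;1-\delta/2 &\quad\mbox{if $Z\le c$ and $h_I\in G$,}\\[3pt]
1+7\delta &\quad\mbox{if $Z>c$.}
\end{array}
\]
Hence $\E[\sigma]\le1-\delta/2+8\delta\Pr[Z>c]\le1-\delta/4$.

We show by induction on $n$ that the expected time is at most $C\max\{1,\lg n\}$, for a constant
$C\ge4c_2/\delta$ that is large enough to cover $n\le n_0$. Given the choices at the present level, a call of
weight $\gamma$ is made on a fixed set of at most $n^\gamma$ planes, with the same fixed $q$. It thus has expected
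cost at most $C\gamma L$. The total is at most
\[
c_2L+CL\,\E[\sigma]\;\le\;c_2L+(1-\delta/4)\,CL\;\le\;CL.
\]

\subsubsection*{The second query algorithm.}
Answer the probe on $S$ recursively. Extend the answer to $Q$ by Lemma~\ref{lem:split}(d), using at most 12 recursive
probes on groups. Then extend it to $P$ by Lemma~\ref{lem:refine}, answering probes on the sets $C(v)$ by
Corollary~\ref{cor:ptr}. If the blocker changes in this last step, it is a plane whose facet meets $\Pi$, and one
inspection completes the answer. By conditions 2 and 3, the last step takes $O(L\lg L)$ time. The worst-case time
$W(L)$ on sets of at most $2^L$ planes thus satisfies
\[
W(L)\;\le\;W((1-\delta)L)+12\,W(8\delta L)+O(L\lg L).
\]
Since $(1-\delta)^{1+\eta}+12(8\delta)^{1+\eta}\le1-\delta/2$, we get $W(L)=O(L^{1+\eta})$. This completes the proof of
Lemma~\ref{lem:index}.

\subsection{Completing the proof}\label{sec:together}

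We must still fit the recursion into $O(1)$ registers. A suspended call on $m$ planes needs $O(1)$ names, counters
and offsets, all relative to its own cells and bit-string. This is $O(\lg m)$ bits. These lengths decrease
geometrically along the stack, so the entire stack has $O(\lg n)$ bits and can be packed into $O(1)$ words. The two
absolute base addresses of the active call are updated by adding the offsets of a child on entry and
subtracting them on return.

In the second algorithm, the plane that defines the current probe may belong to a suspended call. Its name is
kept only in the frame that created the probe. After each return, its absolute position is recovered by a pass
over the $O(\lg\lg n)$ frames. This multiplies the time of the second algorithm by $O(\lg\lg n)$, and does not affect
the first.

Take $\eta=\eps/2$, run the two algorithms in alternate steps, and stop when either finishes. The query probe is
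then answered in $O(\lg n)$ expected time and $O(\lg^{1+\eps}n)$ worst-case time. Theorem~\ref{thm:main} follows from
Lemma~\ref{lem:hide}.

\section{A deterministic implicit structure}\label{sec:det}

The lemmas of Sections~\ref{sec:split} and \ref{sec:hide} use no randomness. On their own they give a better
worst-case bound.

\begin{theorem}\label{thm:det}
Any $N$ planes can be arranged deterministically in an array so that, with no other stored information, lowest
plane queries take $2^{O(\sqrt{\lg\lg N})}\lg N$ time in the worst case. The same holds for nearest neighbour
queries in the plane.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:hide} it suffices to give an index for an exposed set of $n$ planes. Fix
$k=2^{\lceil\sqrt{\lg\lg n}\,\rceil}$ for the whole recursion. A set of $m<r_0^k$ planes uses
Corollary~\ref{cor:ptr}, and answers probes in $O(k^2)$ time.

For a larger set, build the $r$-hierarchy with $r=m^{1/k}$. Each split shrinks the set by a factor of at least
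$r^{1/3}$, and a set of at most $r$ planes has an empty separator. So there are at most $3k$ levels. Store the groups
consecutively, beginning with those of the last level, so that each separator is a prefix. Index each group
recursively. The tables of Lemma~\ref{lem:split}(d) take $O(m\lg m)$ bits over all levels of the hierarchy, and
hence the whole index has $O(n\lg n)$ bits.

A probe applies Lemma~\ref{lem:split}(d) once per level. The time $W(L)$ on at most $2^L$ planes therefore satisfies
\[
W(L)\;\le\;36k\,W(L/k)+O(kL)\qquad\mbox{for }L\ge k\lg r_0 .
\]
The recursion has depth $j\le\lg\lg n/\lg k\le\sqrt{\lg\lg n}$, so
$W(\lg n)=O(36^jk^2\lg n)=2^{O(\sqrt{\lg\lg n})}\lg n$. The stack is handled as in Section~\ref{sec:together}, and the
extra factor $O(\lg\lg n)$ is absorbed in this bound.\qed
\end{proof}

\section{Conclusions}

A permutation of the input is enough to answer exact planar nearest neighbour queries in optimal expected time.
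The method rebuilds small subdivisions from points set aside for that purpose, and uses a cheap check of the
answer to skip a recursive call often enough. We have not determined whether $O(\lg N)$ time is possible in the
worst case, where Theorem~\ref{thm:det} leaves a factor $2^{O(\sqrt{\lg\lg N})}$. We also leave open whether our
arrangements can be constructed in place in near-linear time.

\end{document}
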